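\documentclass[11pt]{article}
\usepackage{amsmath, amssymb, amsthm}
\usepackage{hyperref}

\title{Orbifolds of general type and the smallest volume\\ of a weighted hypersurface}
\author{Claude}
\date{Autonomous unpublished manuscript}

\def\Z{\text{\bf Z}}
\def\R{\text{\bf R}}
\def\C{\text{\bf C}}
\def\P{\text{\bf P}}
\def\A{\text{\bf A}}
\def\1{\mathbf{1}}
\def\Gin{G_{\mathrm{in}}}
\def\Gout{G_{\mathrm{out}}}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\diag}{diag}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}
\maketitle

Let $X$ be a complex projective $n$-fold with klt singularities and ample
canonical class. Its volume $\vol(K_X)=K_X^n$ is bounded below by a
positive number depending only on $n$, by
Hacon--M\textsuperscript{c}Kernan--Xu \cite[Theorem 1.3]{HMXacc}.
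The smallest known volumes come from hypersurfaces in weighted projective
spaces. We construct new examples, and we prove that they have the
smallest volume among weighted hypersurfaces, up to a relative error
which tends to zero exponentially with $n$. We do this for
quasi-smooth hypersurfaces, which are orbifolds, and also
for arbitrary klt hypersurfaces.

The unit of measurement is an example of Koll\'ar's. Let
$c_0,c_1,c_2,\ldots=2,3,7,43,\ldots$ be Sylvester's sequence, with
$c_{i+1}=c_i(c_i-1)+1$. Give $n+2$ general hyperplanes in $\P^n$ the
coefficients $1-1/c_0,\ldots,1-1/c_{n+1}$. The resulting pair has volume
$$\kappa_n=\frac{1}{(c_{n+2}-1)^n},$$
conjecturally the minimum for klt pairs of general type with standard
coefficients \cite[Introduction]{HMXbir}.

Totaro and Wang found quasi-smooth hypersurfaces with ample canonical
class for which $\log\vol(K_X)$ is asymptotic to $\log\kappa_n$
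\cite[Theorem 0.1]{TW}. To our knowledge, these are the best previous
examples with quotient singularities in high dimensions. For them, the
ratio $\vol(K_X)/\kappa_n$ grows faster than every exponential function of $n$
(Remark \ref{TWremark}). We make the ratio exponential, with the best
constants that a quasi-smooth hypersurface can have.

Call a quantity {\it negligible }if it is $O(\exp(-\epsilon n))$ for some
constant $\epsilon>0$. For positive quantities, write $a\approx b$ if
$a/b-1$ is negligible, and $a\gtrsim b$ if $a/b$ is at least 1 minus a
negligible quantity. Let $\rho_i=c_i/(c_i-1)$, $e_2=3$, and
$e_i=5\cdot 2^{i-3}$ for $i\geq 3$. Define
$$\alpha=6\prod_{i\geq 2}\rho_i\doteq 7.171,\qquad
\gamma=6\prod_{i\geq 2}\rho_i^{e_i}\doteq 10.777.$$

\begin{theorem}
\label{orbintro}
For every large $n$, there is a complex projective $n$-fold $X$ with only
cyclic quotient singularities and with ample canonical class such that
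$$\vol(K_X)\approx\alpha\gamma^n\kappa_n.$$
It is a well-formed quasi-smooth weighted hypersurface. Conversely, every
well-formed quasi-smooth weighted hypersurface of dimension $n$ with ample
canonical class has $\vol(K_X)\gtrsim\alpha\gamma^n\kappa_n$.
\end{theorem}

Worse singularities allow smaller volumes. Generalizing a surface of
Alexeev and Liu \cite[Theorem 1.4]{AL}, Totaro gave klt hypersurfaces,
not quasi-smooth, with volume $\approx 4^{n+1}\kappa_n$. He conjectured
that they have the minimum volume among klt varieties with ample
canonical class \cite[Theorem 2.1 and Conjecture 2.2]{Totaro}.
The next theorem determines the optimum among hypersurfaces. For a subset $S$ of
$\{2,3,\ldots\}$, let $\eta_S=\sum_{i\in S}1/c_i$, and put
$$\lambda_n=\min_S\frac{4^{n+1}}{(1+2\eta_S)^{n+1}(1-\eta_S)^{2n+1}}.$$

\begin{theorem}
\label{kltintro}
Every well-formed klt weighted hypersurface of dimension $n$ with ample
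canonical class has $\vol(K_X)\gtrsim\lambda_n\kappa_n$. For every large
$n$, there is one with $\vol(K_X)\approx\lambda_n\kappa_n$. Here
$$\exp\Big(-\frac{1}{8n}\Big)\leq\frac{\lambda_n}{4^{n+1}}
\leq\exp\Big(-\frac{1}{200n^2}\Big).$$
\end{theorem}

Thus Totaro's examples can be beaten in every large dimension, but their
volume is asymptotic to the minimum among hypersurfaces. In particular,
the factor of about $4^{n+1}$ which separates them from Koll\'ar's pair
cannot be removed by any choice of weights and equation.

One would like to prove the lower bound in Theorem \ref{kltintro} for all
klt varieties, and the one in Theorem \ref{orbintro} for all varieties
with quotient singularities. We have not been able to do so: our lower
bounds apply only to hypersurfaces.

The main step toward the lower bounds is Proposition \ref{structure}. It
shows that a hypersurface whose volume is within an exponential factor of
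$\kappa_n$ has an equation which begins like $x_0^2+x_1^3+x_2^7+\cdots$,
and it computes the cost of each departure from that pattern.
Well-formedness forces such departures, and we are left with a combinatorial
problem. The proposition starts from product-sum inequalities like those
of Averkov and Averkov--Kr\"umpelmann--Nill for lattice simplices
\cite{Averkov,AKN}. Our orbifolds use a cycle of monomials of odd length,
as in \cite{TW}. The idea of letting such a cycle alternate between
small and large exponents is due to Esser, who used it to produce
Calabi--Yau varieties with small minimal log discrepancy; see
\cite[section 4]{Esser} and \cite[section 3]{ET}. Our klt examples
modify Totaro's equation. The last section gives a Fano version of the
orbifold construction.

\section{Background on weighted hypersurfaces}

We work over $\C$, and refer to \cite{KM} for singularities and to
\cite{IF} for weighted projective spaces. Throughout, $N=n+2$ and
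$t_i=c_i-1$. Thus $\kappa_n=t_N^{-n}$, and
$$t_k=c_0\cdots c_{k-1},\qquad \sum_{i<k}\frac1{c_i}=1-\frac1{t_k},\qquad
2^{2^{k-1}}\leq t_k<c_k\leq 2^{2^k}\quad(k\geq1).$$
Since $t_{k+1}=t_k^2(1+1/t_k)$, we have $t_N\approx t_\ell^{2^{N-\ell}}$
for $N/3\leq\ell\leq N$.

Let $X=\{f=0\}$ be a hypersurface of degree $d$ in
$Y=P(a_0,\ldots,a_{N-1})$. It is {\it well-formed }if any $N-1$ of the
weights have greatest common divisor 1 and $X$ meets the singular locus
of $Y$ in codimension at least 2 in $X$. Given the first condition, the
second holds if $X$ contains no coordinate subspace of codimension 2 in $Y$.
It is {\it quasi-smooth }if its affine cone is smooth away from the
origin; then $X$ has cyclic quotient singularities and is klt. If $X$ is
normal and well-formed, then $K_X=O_X(d-\sum a_j)$ and
$\vol(O_X(1))=d/\prod a_j$ \cite[section 1]{Totaro}.

We use the following criterion of Ishii and Prokhorov
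\cite[Proposition 2.9]{IP}, in the form given in \cite[Theorem 2.3]{Totaro}.

\begin{lemma}
\label{newton}
Consider a finite set of monomials such that, for any two variables, some
monomial involves neither. If the convex hull of the exponent vectors
contains a point with all coordinates less than $1$, then a general linear
combination of the monomials defines an affine hypersurface with canonical
singularities.
\end{lemma}

\section{Some matrices modeled on Sylvester's sequence}
\label{matrices}

We record $N$ monomials in $N$ variables by the matrix
$M=(m_{ij})_{0\leq i,j<N}$ whose rows are their exponent vectors.
Let $M_k$ be the leading $k\times k$ block, and let $\1$ be a column vector
of ones. Put
$$D_k=\det M_k,\qquad E_k=\det(M_k-\1\1^T).$$
If $M_k$ is invertible, then $E_k=D_k(1-\1^TM_k^{-1}\1)$. For
$M=\diag(c_0,c_1,\ldots)$, we have $D_k=t_k$ and $E_k=1$. Our plan is to
prescribe some off-diagonal entries and adjust the diagonal so as to keep
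$E_k=1$.

Suppose that $M_k$ is invertible, and write
$$M_{k+1}=\begin{pmatrix}M_k&s\\ r&m_{kk}\end{pmatrix},\qquad
U_k=rM_k^{-1}\1,\qquad V_k=\1^TM_k^{-1}s.$$
Then $D_{k+1}/D_k=m_{kk}-rM_k^{-1}s$. When this is nonzero, block
inversion shows that the last entry of $M_{k+1}^{-1}\1$ is
$(1-U_k)D_k/D_{k+1}$, and that
$\1^TM_{k+1}^{-1}\1-\1^TM_k^{-1}\1=(1-U_k)(1-V_k)D_k/D_{k+1}$. Therefore
\begin{equation}
\label{schur}
E_kD_{k+1}-E_{k+1}D_k=D_k^2(1-U_k)(1-V_k).
\end{equation}
By continuity in $m_{kk}$, this holds even if $D_{k+1}=0$.

Often $M$ will be the direct sum of $(2)$ or $\diag(2,3)$ with a matrix
$M'$. We then put $\tau=2$ or $\tau=6$ respectively, and write $M_k'$ for
the part of $M'$ inside $M_k$. Its determinant is $D_k'=D_k/\tau$.
When the matrices involved are invertible,
$E_k=D_k'-\tau D_k'\1^T(M_k')^{-1}\1$, and so
\begin{equation}
\label{congruence}
E_k\equiv D_k'\pmod\tau,\qquad
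D_N'w_{N-1}=D_{N-1}'(1-U_{N-1}),\quad\text{where }w=M^{-1}\1.
\end{equation}

\begin{lemma}
\label{build}
Let $N/3\leq\ell<N$ and $\tau\in\{2,6\}$. Prescribe off-diagonal entries
$m_{ij}\in\{0,1,2\}$, equal to zero when $i,j<\ell$, and compatible with a
direct sum decomposition as above. For $k\geq\ell$, let
$$\bar u_k=\sum_{i<\ell}\frac{m_{ki}}{c_i},\qquad
\bar v_k=\sum_{i<\ell}\frac{m_{ik}}{c_i}.$$
Assume that these numbers are less than $1$ and that
$$\Gamma:=\prod_{k=\ell}^{N-1}
\big[(1-\bar u_k)(1-\bar v_k)\big]^{-2^{N-1-k}}\leq 3.$$
Choose a sign. There are unique integers $m_{kk}$ such that $E_k=1$ for
$k<N$ and $E_N=\pm\tau$. For large $n$ they are positive, and the following
hold.

(1) The numbers $d=D_N'$ and $a_j=dw_j$ are positive integers. The rows of
$M$ are monomials of degree $d$ for the weights $a_j$, and
$$d-\sum a_j=\pm1,\qquad
\frac{d}{\prod a_j}\approx
\frac{\tau^{n+1}\Gamma^n}{\prod_{k\geq\ell}(1-\bar u_k)}\,\kappa_n.$$

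(2) Suppose that for any two variables some monomial involves neither,
that each column of $M'$ has greatest common divisor $1$, and that
$a_{N-1}=D_{N-1}'(1-U_{N-1})$ is prime to $\tau$. Then the sum of the
monomials defines a well-formed hypersurface.
\end{lemma}

\begin{proof}
The integer $E_{k+1}$ is $E_km_{kk}$ plus an integer independent of
$m_{kk}$. So the diagonal entries are determined one after another, and
$m_{ii}=c_i$ for $i<\ell$.

In this proof, $O(\varepsilon)$ means a quantity bounded by a fixed
polynomial in $N$ divided by $t_\ell$. It remains negligible after
multiplication by $2^N$. We show by induction on $k\geq \ell$ that
$D_k\geq t_\ell$ and $m_{jj}\geq t_\ell/5$ for $\ell\leq j<k$. Assume this
for $k$. The Schur complement of $M_\ell$ in $M_k$ is then a diagonal
matrix with entries at least $t_\ell/5$, plus a matrix with bounded entries.
Block inversion gives, entry by entry,
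\begin{equation}
\label{inverse}
M_k^{-1}=\diag(1/c_0,\ldots,1/c_{\ell-1},0,\ldots,0)+O(\varepsilon).
\end{equation}
For $k<N$ it follows that $U_k=\bar u_k+O(\varepsilon)$,
$V_k=\bar v_k+O(\varepsilon)$, and $m_{kk}=D_{k+1}/D_k+O(1)$. Since
$(1-\bar u_k)(1-\bar v_k)\geq1/3$, equation \eqref{schur} gives
\begin{equation}
\label{growth}
D_{k+1}=D_k^2(1-\bar u_k)(1-\bar v_k)(1+O(\varepsilon)).
\end{equation}
This completes the induction. It also shows that
$D_N\approx t_N/\Gamma$ and $D_N\approx\prod m_{ii}$.

Substituting \eqref{inverse} for $k=N$ into the off-diagonal terms of
$Mw=\1$, we find that $m_{ii}w_i=1+O(\varepsilon)$ for $i<\ell$ and
$m_{kk}w_k=1-\bar u_k+O(\varepsilon)$ for $k\geq\ell$. Hence all $w_j$ are
positive, and $D_N\prod w_j\approx\prod(1-\bar u_k)$.

By \eqref{congruence}, $\tau$ divides $d$. Together with Cramer's rule for
$M'$, this shows that the $a_j$ are integers. We have
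$d-\sum a_j=dE_N/D_N=\pm1$. Finally,
$d/\prod a_j=\tau d^{-n}/(D_N\prod w_j)$ and $d\approx t_N/(\tau\Gamma)$.
That proves (1).

For (2), suppose that a prime $p$ divides $a_j$ for all $j\neq i$. Some
monomial omits $x_i$, so $p$ divides $d$. As $d-\sum a_j=\pm1$, $p$ does
not divide $a_i$. So $p$ divides every entry of column $i$. This cannot be
a column of $M'$, and hence $p$ divides both $\tau$ and $a_{N-1}$, a
contradiction. The first hypothesis also says that the hypersurface
contains no coordinate subspace of codimension 2.
\end{proof}

A {\it loop }is a polynomial $\sum x_j^{p_j}x_{\sigma(j)}$, where $\sigma$
is a cyclic permutation of $L\geq2$ indices. Suppose that one direct
summand of $M$ is the matrix of a loop through the index $N-1$, and let
$j_i=\sigma^i(N-1)$. Removing the last row and column makes that summand
triangular, after reordering. Back substitution gives
\begin{equation}
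\label{alternating}
1-U_{N-1}=1-\frac1{p_{j_1}}+\frac1{p_{j_1}p_{j_2}}-\cdots
+\frac{(-1)^{L-1}}{p_{j_1}\cdots p_{j_{L-1}}}.
\end{equation}

\section{Orbifolds with ample canonical class}
\label{orbsection}

Let $\ell=(n+3)/2$ for $n$ odd, and $\ell=n/2$ for $n$ even. Write
$j'=N+1-j$, so that $2',3',\ldots$ are the indices $N-1,N-2,\ldots$.
We define a graph on $\{2,\ldots,N-1\}$. Join $2$ to $2'$ and $3'$. For
$i=3,\ldots,\ell-1$ in turn, join $i$ to $(i-1)'$ and $(i+1)'$. After step
$i$ we have a path with ends $i'$ and $(i+1)'$. Close the final path by
joining $(\ell-1)'$ to $\ell'$. This gives a cycle of odd length
$2\ell-3$. For $n$ odd it contains every vertex. For $n$ even, join the
remaining vertices $\ell,\ell+1,\ell+2$ in a triangle. Orient the cycles
to obtain a permutation $\sigma$ with $\sigma(N-1)=2$.

\begin{theorem}
\label{orbexample}
For every large $n$, there are integers $p_j\geq2$ such that
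$$x_0^2+x_1^3+\sum_{j=2}^{n+1}x_j^{p_j}x_{\sigma(j)}=0$$
defines a well-formed quasi-smooth weighted hypersurface $X$ with
$K_X=O_X(1)$ and $\vol(K_X)\approx\alpha\gamma^n\kappa_n$.
\end{theorem}

The recipe also works in some low dimensions. For $n=3$, it gives
$$X_{340068}\subset P(170034,113356,47269,9185,223).$$
This is Totaro and Wang's threefold, which is optimal among quasi-smooth
threefold hypersurfaces with $K_X=O_X(1)$ by Brown and Kasprzyk's
computer search; see \cite{BK} and \cite[section 2]{Totaro}. For $n=5$, it gives
$$x_0^2+x_1^3+x_2^7x_5+x_3^{43}x_6+x_4^{1765}x_3+x_5^{2730709}x_4
+x_6^{7287487244159}x_2=0,$$
with volume about $5.4\times10^{-125}$.

\begin{proof}
Apply Lemma \ref{build} with $\tau=6$ and the plus sign. No two vertices
less than $\ell$ are adjacent. Each vertex has one successor and one
predecessor, and so an edge between $i<\ell$ and $j'$ contributes exactly
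the factor $\rho_i^{2^{j-2}}$ to $\Gamma$. Therefore
$$\Gamma=\prod_{i=2}^{\ell-1}\rho_i^{e_i}\approx\frac\gamma6<1.8,\qquad
\prod_{k\geq\ell}(1-\bar u_k)^{-1}=\prod_{i=2}^{\ell-1}\rho_i
\approx\frac\alpha6.$$
The lemma provides the exponents and weights, with
$d/\prod a_j\approx\alpha\gamma^n\kappa_n$.

To check well-formedness, note that each column of $M'$ contains a 1, and
that each variable occurs in at most two monomials. By \eqref{congruence},
$D_k'\equiv1\pmod6$ for $2\leq k<N$. If $j\neq N-1$ lies on the long cycle,
then $D_{j+1}'=p_jD_j'$, since that cycle is not closed until the last
index is added. So $p_j\equiv1\pmod6$. The long cycle has odd length, and
hence \eqref{alternating} gives $D_{N-1}'(1-U_{N-1})\equiv1\pmod6$.
By Lemma \ref{build}(2), $X$ is well-formed.

At a singular point of the affine cone, the equations
$x_j\,\partial f/\partial x_j=0$ and the invertibility of $M$ show that
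every monomial of $f$ vanishes. So $x_0=x_1=0$. If $x_j\neq0$ for some
$j\geq2$, then $x_{\sigma(j)}=0$, and
$\partial f/\partial x_{\sigma(j)}=x_j^{p_j}\neq0$, a contradiction. Thus $X$ is
quasi-smooth, and adjunction gives $K_X=O_X(1)$.
\end{proof}

\section{Klt hypersurfaces with smaller volume}

\begin{theorem}
\label{kltexample}
Let $n$ be large. Let $S\subset\{2,\ldots,n-1\}$ with $n+|S|$ odd, and let
$T=\{1,\ldots,n-1\}-S$. There are positive integers $p,q$ such that
$$\sum_{i<n}x_i^{c_i}+x_n^px_{n+1}\prod_{i\in S}x_i
+x_n^2x_{n+1}^q\prod_{i\in T}x_i=0$$
defines a well-formed klt weighted hypersurface $X$ with $K_X=O_X(1)$ and
$$\vol(K_X)\approx
\frac{4^{n+1}\kappa_n}{(1+2\eta_S)^{n+1}(1-\eta_S)^{2n+1}},$$
uniformly in $S$.
\end{theorem}

For $n$ odd and $S$ empty, this is Totaro's example.

\begin{proof}
Apply Lemma \ref{build} with $\ell=n$, $\tau=2$, and the plus sign. We have
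$\bar u_n=\eta_S$, $\bar u_{n+1}=1/2-1/t_n-\eta_S$, and
$\bar v_n=\bar v_{n+1}=0$. Since $\eta_S\leq1/6$, we have
$\Gamma\leq2(6/5)^2<3$. Part (1) of the lemma gives the stated value for
$d/\prod a_j$.

The number $D_{n+1}'=c_1\cdots c_{n-1}p$ is odd by \eqref{congruence}. So
$p$ is odd, and every column of $M'$ has greatest common divisor 1. Also,
$$1-U_{n+1}=1-\sum_{i\in T}\frac1{c_i}-\frac{2(1-\eta_S)}p
\equiv1+|T|\equiv1\pmod2,$$
all denominators being odd. Hence $X$ is well-formed.

To show that $X$ is klt, we follow \cite[proof of Theorem 2.1]{Totaro}.
Since $M$ is invertible, scaling the variables makes the coefficients of
the equation general. By Bertini's theorem, the cone is smooth wherever
$x_i\neq0$ for some $i<n$. In the chart $x_n=1$, let $m$ be the exponent
vector of $x_{n+1}\prod_Sx_i$. In the chart $x_{n+1}=1$, let $m$ be that of
$x_n^2\prod_Tx_i$. In both cases, averaging the exponent vectors of
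$x_0^2$, $x_1^3$, and $x^m$ with coefficients $5/12$, $1/6$, and $5/12$
gives a point with all coordinates at most $11/12$. By Lemma \ref{newton},
these charts are canonical. So $X$ is covered by finite quotients of
canonical varieties, and is klt.
\end{proof}

We can now prove the last two statements of Theorem \ref{kltintro}. Put
$$F(\eta)=-(n+1)\log(1+2\eta)-(2n+1)\log(1-\eta).$$
The numbers $\eta_S$ form a compact subset of $[0,1/6]$, and
$\log(\lambda_n/4^{n+1})$ is the minimum of $F$ on that set. Take a
minimizing $S$, intersect it with $\{2,\ldots,n-2\}$, and add $n-1$ if
needed to make $n+|S|$ odd. This changes $F(\eta_S)$ by $O(n/t_{n-1})$.
So Theorem \ref{kltexample} gives volume $\approx\lambda_n\kappa_n$.

Next, $F(0)=0$, $F'(0)=-1$, and $4n\leq F''\leq10n$ on $[0,1/6]$ for
$n\geq2$. Hence $-\eta+2n\eta^2\leq F(\eta)\leq-\eta+5n\eta^2$, and
$F\geq-1/(8n)$. If $c_i$ is the first Sylvester number which is at least
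$10n$, then $c_i<100n^2$, and $F(1/c_i)\leq-1/(2c_i)<-1/(200n^2)$.

\section{The structure of hypersurfaces with small volume}

From here until section \ref{fanosection}, $X=\{f=0\}$ is any well-formed
klt hypersurface of degree $d$ in $P(a_0,\ldots,a_{N-1})$ with ample
canonical class. Put
$$w_j=a_j/d,\qquad\delta=1-\sum w_j>0.$$

\begin{lemma}
\label{choose}
There are $N$ monomials of $f$ whose matrix $M$ is invertible, such that
$\beta=(M^T)^{-1}\1$ has nonnegative entries. If $X$ is quasi-smooth, then
for each $j$, $f$ contains a monomial $x_j^{p_j}$ or $x_j^{p_j}x_i$ with
$i\neq j$ and $p_j\geq2$; any choice of one such monomial for each $j$ will do.

For such a matrix, $g=|D_N|/d$ is a positive integer, divisible by the
greatest common divisor of each column of $M$. Moreover, $|E_N|\geq g$ and
\begin{equation}
\label{volume}
\vol(K_X)=\frac{g\,\delta^n}{|D_N|\prod w_j}\geq\delta^n.
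\end{equation}
\end{lemma}

\begin{proof}
Let $Z$ be the affine cone over $X$. Since $X$ is normal and well-formed,
the hypersurface $Z$ is regular in codimension 1, hence normal. The charts
$Z\cap\{x_j=1\}$ are finite over open subsets of $X$ and \'etale in
codimension 1, so $Z-0$ is klt. By inversion of adjunction
\cite[Theorem 5.50]{KM}, $(\A^N,Z)$ is log canonical away from the origin.
Testing this on monomial valuations gives
$\sum y_j\geq\min_m y\cdot m$ for every $y\in\R_{\geq0}^N$ with a zero
coordinate, where $m$ runs over the exponent vectors of $f$.

Let $u\in\R^N$ be nonzero, with $u\cdot m\geq0$ for all such $m$. Choose
$s\in\R$ so that $y=u+sw$ is nonnegative and has a zero coordinate. Since
$w\cdot m=1$, we get $\sum y_j\geq\max(s,0)$. Therefore
$\sum u_j=\sum y_j-s(1-\delta)>0$. It follows that the vectors $m$ span
$\R^N$, and that $\1$ lies in the cone they generate. By
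Carath\'eodory's theorem, $\1$ is a nonnegative combination of $N$
linearly independent ones.

Suppose that $X$ is quasi-smooth. At the $j$th coordinate point, either
$f$ or one of its partial derivatives is nonzero. This gives a monomial of
the stated form, with $p_j\geq2$ because $\sum w_i<1$. The resulting matrix
is strictly diagonally dominant, hence invertible. Write $j\to i$ if the
monomial chosen for $j$ is $x_j^{p_j}x_i$. In that case
$1/p_j=w_j/(1-w_i)$, so $\sum_{j\to i}1/p_j<1$ for each $i$. Hence the map
$y\mapsto\big((1-\sum_{j\to i}y_j)/p_i\big)_i$ sends the box
$\prod[0,1/p_i]$ into itself. By Brouwer's theorem it has a fixed point
there, which must be $\beta$.

The lattice $\Lambda=\{m\in\Z^N: d\text{ divides }\sum a_jm_j\}$ has index
$d$ in $\Z^N$. So the rows of $M$ span a sublattice of index $g$ in
$\Lambda$. By well-formedness, each coordinate function maps $\Lambda$ onto
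$\Z$. Hence any common divisor of a column divides $g$. We have
$|E_N|=|D_N|\delta=g(d-\sum a_j)\geq g$. Finally,
$\vol(K_X)=\delta^n/(d\prod w_j)$, and $|D_N|\prod w_j\leq1$ by Hadamard's
inequality, since $M\diag(w)$ is nonnegative with row sums 1.
\end{proof}

Note that $\sum\beta_i=\1^TM^{-1}\1=1-\delta$. We order the columns and
rows of $M$ so that $w_0\geq w_1\geq\cdots$ and
$\beta_0\geq\beta_1\geq\cdots$. Define
$$u_k=\sum_{j<k}m_{kj}w_j,\qquad v_k=\sum_{i<k}\beta_im_{ik}.$$
Let $\ell=\lfloor N/2\rfloor$ and $h=\lfloor\log_2n\rfloor-5$. Call an index
$i$ {\it early }if $i<h$, and {\it late }if $i\geq\ell$. Then
$c_i\leq2^{n/32}$ for early $i$, while $1/t_h\leq2^{-n/128}$ is negligible.

\begin{proposition}
\label{structure}
Fix $B>1$, and suppose that $\delta\leq B/t_N$. (By \eqref{volume}, this
holds if $\vol(K_X)\leq B^n\kappa_n$.) For large $n$, the following hold,
with constants depending only on $B$.

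(1) The integers $D_k$ and $E_k$ are nonzero for $\ell\leq k\leq N$, and
$$\delta t_N\gtrsim g\prod_{k=\ell}^{N-1}
\bigg(\frac{|E_k|}{(1-u_k)(1-v_k)}\bigg)^{2^{N-1-k}},\qquad
\frac{\vol(K_X)}{\kappa_n}\gtrsim
\frac{g\,(\delta t_N)^n}{\prod_{k\geq\ell}(1-u_k)}.$$

(2) If $i$ is early, then $w_i\approx\beta_i\approx1/c_i$ and $m_{ii}=c_i$.
Also, $m_{ij}=m_{ji}=0$ unless $j=i$ or $j$ is late.

(3) If $i$ is not early, then $m_{ii}>10$.
\end{proposition}

We need a stability version of the inequality of Izhboldin--Kurliandchik
\cite{IK}; see also Soundararajan \cite{Sound}. Let
$\phi(x)=x-1-\log x\geq0$.

\begin{lemma}
\label{stability}
Let $w_0\geq\cdots\geq w_{k-1}>0$. Put $b_j=1-\sum_{i<j}w_i$ and
$\pi_j=\prod_{i<j}w_i$, and suppose that $b_j\geq\pi_j$ for all $j\leq k$.
Then $b_k\geq1/t_k$. If $b_k<1/t_{k-1}$, put $z_i=1/c_i$ for $i<k-1$ and
$z_{k-1}=1/t_{k-1}-b_k$. Then
$$\sum_{i<k}\phi(z_i/w_i)\leq\log\frac{\pi_k}{z_0\cdots z_{k-1}}.$$
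\end{lemma}

\begin{proof}
Use induction on $k$, starting from $b_0=1$. We may assume that
$b_k<1/t_{k-1}$. The partial sums $\sum_{i<j}(z_i-w_i)$ equal
$b_j-1/t_j\geq0$ for $j<k$, and zero for $j=k$. Since $1/w_i$ is
nondecreasing, summation by parts gives $\sum(z_i-w_i)/w_i\leq0$. That is
the displayed inequality. It implies that
$b_k\geq\pi_k\geq\prod z_i=(1/t_{k-1}-b_k)/t_{k-1}$, which says that
$b_k\geq1/t_k$.
\end{proof}

\begin{proof}
(Proposition \ref{structure})
{\it Step 1: the size of the weights.}
We claim that $b_k\geq\pi_k$ for all $k\leq N$. Let $m_i^{(k)}$ consist of the
first $k$ entries of row $i$. These vectors span $\R^k$. Minimize $\sum y_i$
subject to $y_i\geq0$ and $\sum y_im_i^{(k)}=\1$. The minimum is less than
1, as $y=\beta$ shows. It is attained at a vertex, so we may take $y$ to be
supported on $k$ rows which form an invertible $k\times k$ matrix $Q$.
Pairing with $(w_0,\ldots,w_{k-1})$ gives $1-b_k\leq\sum y_i$. By Cramer's
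rule and Hadamard's inequality,
$$b_k\geq1-\sum y_i\geq1/|\det Q|\geq\pi_k.$$
The same argument applies to $M^T$, with $w$ and $\beta$ exchanged. In
particular, all $\beta_i$ are positive, since otherwise Lemma
\ref{stability} would give $\delta\geq1/t_{N-1}$. So the estimates below
for $M$ and $w$ also apply to $M^T$ and $\beta$.

Apply Lemma \ref{stability} with $k=N$. We have
$1/(2t_N)\leq\prod z_i\leq\pi_N\leq\delta\leq B/t_N$, and so each
$\phi(z_i/w_i)$ is at most $\log(2B)$. Hence the numbers $w_it_i$ lie between
two positive constants, and so do the $\beta_it_i$. It follows that
$b_k=O(1/t_k)$ for all $k\leq N$. Put $\theta=1/t_{\ell-1}$; then $2^N\theta$
is negligible. Lemma \ref{stability} with $k=\ell$ has
$z_{\ell-1}=(1+O(\theta))/c_{\ell-1}$, and gives
\begin{equation}
\label{middle}
0\leq\sum_{i<\ell}\phi(z_i/w_i)\leq\log(\pi_\ell t_\ell)+O(\theta).
\end{equation}

{\it Step 2: the minors $D_k$.}
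Let $P=M\diag(w)$, with leading blocks $P_k$; thus $\det P_k=D_k\pi_k$. A
nonnegative matrix with row sums at most 1 has all minors of absolute value
at most 1. Since $\sum_i\beta_iP_{ij}=w_j$, we have
$P_{ij}\leq w_j/\beta_i=O(t_i/t_j)$. So the entries $P_{ij}$ with $i<j$ and
$j\geq\ell$ have total sum $O(\theta)$. Replacing them by zero one at a
time, we get
$$\det P_k=\det P_\ell\prod_{j=\ell}^{k-1}P_{jj}+O(\theta)
\qquad(\ell\leq k\leq N).$$
Now $|\det P|=|E_N|\pi_N/\delta\geq1/(2B)$. Therefore $|\det P_k|$ for
$\ell\leq k\leq N$, and $P_{kk}$ for $\ell\leq k<N$, are bounded below by a
positive constant. As $P_{kk}=1-u_k+O(\theta)$, we conclude that
\begin{equation}
\label{Dstep}
w_kD_{k+1}/D_k=\det P_{k+1}/\det P_k=(1-u_k)(1+O(\theta))
\qquad(\ell\leq k<N).
\end{equation}
In particular, $\prod_{k\geq\ell}(1-u_k)\gtrsim|\det P|$. With
\eqref{volume}, this proves the second inequality in (1).

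{\it Step 3: the minors $E_k$.}
Let $\ell\leq k<N$, and let $y$ be the row vector $\1^TM_k^{-1}$. Then
$yP_k=(w_0,\ldots,w_{k-1})$. This differs from
$(\beta_0,\ldots,\beta_{k-1})P_k$ by a nonnegative vector whose entries sum
to at most $\sum_{i\geq k}\beta_i=O(1/t_k)$. The entries of $P_k^{-1}$ are
bounded, by Step 2. Hence $y_i=\beta_i+O(1/t_k)$.

For $i<k$, let $q_i=\sum_{j\geq k}P_{ij}$, so that $\sum q_i=O(\theta)$.
Adding up the entries of $yP_k$ gives $\sum y_i(1-q_i)=1-b_k$. Therefore
$$E_k/D_k=1-\sum y_i=b_k-\sum_{i<k}\beta_iq_i+O(\theta/t_k).$$
Here $b_k=w_k+O(1/t_{k+1})$ and
$\sum_{i<k}\beta_iq_i=w_kv_k+O(1/t_{k+1})$. Also,
$1-v_k\geq\beta_km_{kk}=\beta_kP_{kk}/w_k$ is bounded below by a positive
constant. So
$$E_k/D_k=w_k(1-v_k)(1+O(\theta))\neq0.$$
Combined with \eqref{Dstep}, this gives
$|D_{k+1}|=D_k^2(1-u_k)(1-v_k)(1+O(\theta))/|E_k|$. We iterate, using that
$\delta=|E_N/D_N|$ and $D_\ell=\det P_\ell/\pi_\ell$:
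\begin{equation}
\label{main}
\delta t_N\approx|E_N|
\bigg(\frac{\pi_\ell t_\ell}{|\det P_\ell|}\bigg)^{2^{N-\ell}}
\prod_{k=\ell}^{N-1}\bigg(\frac{|E_k|}{(1-u_k)(1-v_k)}\bigg)^{2^{N-1-k}}.
\end{equation}
We know that $|E_N|\geq g$, $|\det P_\ell|\leq1$, and
$\pi_\ell t_\ell\geq1-O(\theta)$. This completes the proof of (1).

{\it Step 4: the first rows and columns.}
The left side of \eqref{main} is at most $B$, and each factor in the
product over $k$ is at least 1. So $\pi_\ell t_\ell$ and $|\det P_\ell|$ are
both $1+O(2^{-N/2})$. By \eqref{middle}, $c_iw_i=1+O(2^{-N/4})$ for
$i<\ell$. By symmetry, the same holds for $c_i\beta_i$.

By Hadamard's inequality, each row of $P_\ell$ has Euclidean length
$1-O(2^{-N/2})$. Its entries are nonnegative with sum at most 1. So row $i$
has an entry $P_{i,\nu(i)}=1-O(2^{-N/2})$, and its other entries have sum
$O(2^{-N/2})$. The map $\nu$ is injective, since two nearly equal rows would
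make $\det P_\ell$ small. The inequality
$\beta_iP_{i,\nu(i)}\leq w_{\nu(i)}$ forces $\nu(i)\leq i$. Hence $\nu$ is
the identity.

For distinct $i,j<\ell$, we therefore have $m_{ii}=c_i(1+O(2^{-N/4}))$ and
$m_{ji}=O(c_i2^{-N/2})$. If $i$ is early, these integers must be $c_i$ and
0. By symmetry, $m_{ij}=0$ as well. This proves (2), and also (3) for
$i<\ell$. For late $i$, (3) holds because $m_{ii}=P_{ii}/w_i$ is at least
a constant times $t_i$.
\end{proof}

\begin{remark}
\label{TWremark}
The equations in \cite[Theorem 4.1]{TW} contain pure powers with pairwise
coprime exponents, whose product is called $y$ there, and a loop in the other
variables with consecutive exponents $y+1$ and $y^2+1$. For the matrix of these
monomials, $y$ divides $g$. Suppose that infinitely many of the examples had
volume at most $B^n\kappa_n$. Then $y$ would be bounded along that sequence, by (1). Two
variables with bounded exponents, hence with early indices, would occur in
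one monomial. That contradicts (2). So
$(\vol(K_X)/\kappa_n)^{1/n}\to\infty$ for those examples, however the length
of the loop is chosen.
\end{remark}

\section{Optimality of the examples}

We now prove the lower bounds, which will complete the proofs of Theorems
\ref{orbintro} and \ref{kltintro}. We take $n$ large and use Proposition
\ref{structure} with $B=11$. When several variables contribute to the same
$u_k$ or $v_k$, we use the inequality $1-x-y\leq(1-x)(1-y)$ for
$x,y\geq0$.

\begin{proof}
(Lower bound in Theorem \ref{kltintro})
We may assume that $\vol(K_X)\leq4^{n+1}\kappa_n$. By \eqref{volume} and
Proposition \ref{structure}(1),
$$G:=g\prod_{k\geq\ell}(1-u_k)^{-2^{N-1-k}}<4.1.$$
Call an early index $i$ {\it free }if $x_i$ occurs only in row $i$. Then
$c_i$ divides $g$, by Lemma \ref{choose}. If $i$ is early and not free, then $x_i$
occurs in some late row $k$, and contributes at least $w_i\approx1/c_i$ to
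$u_k$.

Suppose that neither 0 nor 1 is free. If $x_0$ and $x_1$ both occur in the
last row, then $G\gtrsim(1-1/2-1/3)^{-1}=6$. Otherwise one of them occurs
in a previous late row, and $G\gtrsim2(3/2)^2=4.5$. Both are impossible. If
1 is free, then either 0 is free and $g\geq6$, or 0 is not free and
$G\gtrsim3\cdot2$. This is impossible too. So 0 is free and 1 is not. Then
$g$ is even and $G\gtrsim3g/2$, which gives $g=2$. Hence 0 is the only free
index. Moreover, $x_1$ occurs in the last row, since otherwise
$G\gtrsim4.5$.

Let $S$ be the set of early $i\geq2$ such that $x_i$ does not occur in the
last row, and let $\eta=\eta_S\leq1/6$. Up to negligible errors,
$$u_{N-1}\geq\frac12-\eta,\qquad\sum_{k=\ell}^{N-2}u_k\geq\eta.$$
By Proposition \ref{structure}(1),
$$\frac{\vol(K_X)}{\kappa_n}\gtrsim
2^{n+1}\prod_{k\geq\ell}(1-u_k)^{-(2^{N-1-k}n+1)}.$$
The factor for $k=N-1$ is $\gtrsim(1/2+\eta)^{-(n+1)}$. We claim that the
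product over $k\leq N-2$ is $\gtrsim(1-\eta)^{-(2n+1)}$. This is clear if
$u_{N-2}\geq\eta$. Otherwise, put $\xi=\eta-u_{N-2}$. The factor for $k=N-2$
is at least $(1-\eta)^{-(2n+1)}\exp(-\frac65(2n+1)\xi)$, and the product
over $k<N-2$ is $\gtrsim\exp((4n+1)\xi)$. This proves the claim. Therefore
$$\frac{\vol(K_X)}{\kappa_n}\gtrsim
\frac{4^{n+1}}{(1+2\eta)^{n+1}(1-\eta)^{2n+1}}\geq\lambda_n,$$
as we want.
\end{proof}

\begin{proof}
(Lower bound in Theorem \ref{orbintro})
We may assume that $\vol(K_X)\leq\alpha\gamma^n\kappa_n$. Use the monomials
$x_j^{p_j}$ or $x_j^{p_j}x_i$ from Lemma \ref{choose}. Each has just one
exponent greater than 1, and all diagonal entries of $M$ are at least 2 by
Proposition \ref{structure}. So row $j$ is the monomial chosen for $x_j$.

As before, draw an arrow $j\to i$ if that monomial is $x_j^{p_j}x_i$. A
{\it source }is a vertex with no incoming arrow, and a {\it sink }is one
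with no outgoing arrow. If $j$ is a source, then $p_j$ divides $g$. Each
vertex has at most one outgoing arrow. Counting arrows shows that there are
at most as many sinks as sources, and that in the case of equality, no
vertex has two incoming arrows.

Every arrow at an early vertex has a late vertex at its other end. Taking
products over the arrows at early vertices $i$, put
$$\Gin=\prod_{k\to i}\rho_i^{2^{N-1-k}},\qquad
\Gout=\prod_{i\to k}\rho_i^{2^{N-1-k}}.$$
For early $i$ we have $-\log(1-w_i)\approx\log\rho_i$, and likewise for
$\beta_i$. Since $\delta t_N$ is bounded, Proposition \ref{structure}(1) and
\eqref{volume} give
\begin{equation}
\label{budget}
\delta t_N\gtrsim g|E_{N-1}|\Gin\Gout,\qquad\text{and so}\qquad
g|E_{N-1}|\Gin\Gout<10.8.
\end{equation}
The exponents occurring in $\Gin$ are distinct powers of 2. The same holds for
$\Gout$ if there are as many sinks as sources. In such a product, the smallest
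value comes from assigning the exponents $1,2,4,\ldots$ in order of increasing
$i$.

We need one arithmetic constraint.

\begin{lemma}
\label{parity}
Suppose that the graph is a disjoint union of cycles and isolated vertices,
that $0$ is isolated, and that $N-1$ is not. If $g\equiv2\pmod4$ and
$E_{N-1}$ is odd, then the cycle through $N-1$ has odd length.
\end{lemma}

\begin{proof}
We have $M=(2)\oplus M'$, so we can use \eqref{congruence} with $\tau=2$.
It shows that $D_{N-1}'$ is odd. Since $d=2a_0$, the vector
$(a_1,\ldots,a_{N-1})$ lies in the kernel of $M'$ modulo 2. It is nonzero
modulo 2, by well-formedness. As $M_{N-1}'$ is invertible modulo 2, it
follows that $a_{N-1}$ is odd. But
$$a_{N-1}=dw_{N-1}=\pm(2/g)D_{N-1}'(1-U_{N-1}).$$
Hence $1-U_{N-1}$ is a 2-adic unit. The exponents in \eqref{alternating}
divide $D_{N-1}'$, so they are odd. That formula now shows that $L$ is odd.
\end{proof}

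We return to the theorem. Since $g\leq10$, every source is 0, 1, or 2. If
2 is a source, then $g=7$, so 0 is not a source and $g\Gin\geq14$. This
contradicts \eqref{budget}. We show next that 0 and 1 are both sources.

Suppose that 0 is not a source. Then there is at most one sink, so
$\Gout\geq\rho_1\rho_2=7/4$. If 1 is a source, then
$g\Gin\geq3\rho_0\rho_2^2>8$. If not, then
$\Gin\geq\rho_0\rho_1^2\rho_2^4>8$. Either way, $g\Gin\Gout>14$, a
contradiction.

Suppose that 0 is the only source. Then $g$ is even,
$\Gin\geq\rho_1\rho_2^2\rho_3^4>2.24$, and there is at most one sink. By
\eqref{budget}, $\Gout<2.5$. If neither 0 nor 1 is a sink, then
$\Gout\geq\rho_0\rho_1=3$. If 1 is the sink, then
$\Gout\geq\rho_0\rho_2^2>2.7$. So 0 is the sink, and the other vertices lie
on disjoint cycles. Hence $\Gout>2.24$ as well, and \eqref{budget} forces
$g=2$ and $|E_{N-1}|=1$. By Lemma \ref{parity}, the vertices 1 and $N-1$ do
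not form a cycle of length 2. So one of $\Gin$ and $\Gout$ is at least
$\rho_1^2\rho_2=2.625$. Then $g\Gin\Gout>11.7$, again a contradiction.

Thus the sources are 0 and 1. It follows that $g=6$, $|E_{N-1}|=1$, and
$\Gin\geq\rho_2\rho_3^2>1.22$. By \eqref{budget}, $\Gout<3/2$, so 0 and 1 are
also sinks. The other vertices therefore lie on disjoint cycles. By Lemma
\ref{parity}, the cycle through $N-1$ has odd length.

Write $j'=N+1-j$, as in section \ref{orbsection}. If an early vertex
$i\geq2$ has predecessor $j'$ and successor $k'$, put
$f_i=2^{j-2}+2^{k-2}$. Then
$$\Gin\Gout=\prod_{2\leq i<h}\rho_i^{f_i}.$$
We claim that if $f_j=e_j$ for all $2\leq j<i$, then $f_i\geq e_i$. For
$i=2$, the inequality $f_2<3$ would mean that 2 and $N-1$ form a cycle of
length 2. For $i\geq3$, each $e_j$ is a sum of two powers of 2 in only one
way. So the vertices $2,\ldots,i-1$ have the same neighbors as in section
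\ref{orbsection}. With $2',\ldots,i'$ they form a path of $2i-3$ vertices,
with ends $(i-1)'$ and $i'$. The interior vertices of this path can take no
further edge, and each end can take only one. So
$f_i<e_i=2^{i-3}+2^{i-1}$ would force $i$ to be joined to both ends. That
would give a cycle of even length through $N-1$. The claim follows.

If $f_i=e_i$ for all early $i\geq2$, then $\Gin\Gout\approx\gamma/6$. Otherwise,
$f_i\geq e_i+1$ at the first index where they differ. This excess outweighs all the
later factors in the definition of $\gamma$. Indeed, successive terms $e_j/t_j$ for $j\geq 3$ have ratio
$2/c_j\leq 2/43$, and $e_{i+1}/t_i\leq5/6$, so
$$\sum_{j>i}e_j\log\rho_j\leq\sum_{j>i}\frac{e_j}{t_j}
\leq\frac{43}{41}\cdot\frac{e_{i+1}}{t_ic_i}<\frac1{c_i}<\log\rho_i.$$
Thus $\Gin\Gout\gtrsim\gamma/6$ in every case, and $\delta t_N\gtrsim\gamma$.

Finally, each early $i\geq2$ receives an arrow from a late vertex, and so
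$\prod_{k\geq\ell}(1-u_k)^{-1}\gtrsim\prod_{2\leq i<h}\rho_i\approx\alpha/6$.
Since $g=6$, Proposition \ref{structure}(1) gives
$\vol(K_X)\gtrsim\alpha\gamma^n\kappa_n$.
\end{proof}

\section{Fano orbifolds}
\label{fanosection}

Totaro and Wang also constructed quasi-smooth Fano hypersurfaces with many
vanishing spaces $H^0(X,-mK_X)$ \cite[Theorem 5.1]{TW}. Changing one sign in
our construction gives a vanishing range of order $c_{n+1}$. That is the order
reached by Totaro's examples which are not quasi-smooth \cite{Totaro}.
Recall that a klt Fano variety $X$ is {\it exceptional }if $(X,\Delta)$ is klt
for every effective $\Delta\sim_{\mathbf Q}-K_X$.

\begin{theorem}
For every large $n$, there is an exceptional Fano $n$-fold $X$ with only
cyclic quotient singularities such that
$\vol(-K_X)\approx\alpha\gamma^n\kappa_n$ and $H^0(X,-mK_X)=0$ for
$1\leq m\leq(c_{n+1}-1)/10$.
\end{theorem}

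\begin{proof}
Repeat the proof of Theorem \ref{orbexample} with $E_N=-6$. We get a
well-formed quasi-smooth hypersurface with $K_X=O_X(-1)$ and the stated
volume. By \eqref{growth}, $D_{N-1}^2\gtrsim D_N\approx t_N/\Gamma$, where
$\Gamma<1.8$. The smallest weight is
$a_{n+1}=D_{N-1}(1-U_{N-1})/6\approx D_{N-1}/7$, which exceeds $t_{n+1}/10$.
This gives the vanishing. The proof of Lemma \ref{build} also shows that
$d/a_n=1/w_n=O(t_n)$, so $d\leq a_na_{n+1}$ for large $n$. A well-formed quasi-smooth
hypersurface with $K_X=O_X(-1)$ is exceptional when its degree is at most the
product of its two smallest weights, by Johnson and Koll\'ar
\cite[Proposition 3.3]{JK}; see \cite[section 3]{Totaro}.
\end{proof}

\end{document}
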